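```latex
\documentclass[onecolumn,11pt]{IEEEtran}
\usepackage{amsmath,amssymb,enumitem,algorithm,algpseudocode}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{claim}{Claim}
\newtheorem{remark}{Remark}
\newtheorem{construction}{Construction}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Req}{\mathit{Req}}
\newcommand{\Ack}{\mathit{Ack}}
\newcommand{\New}{\mathit{New}}
\newcommand{\Mail}{\mathit{Mail}}

\begin{document}
\title{Multi-Word Registers - An Information Theoretic Trade-off between Read Time and Space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Concurrent programs often share a value that is longer than a machine word, and a reader of the value must obtain a recent and complete version even while a writer keeps replacing it. For one writer, $r$ readers and values of $L$ words, there are wait-free implementations with $O(L)$ steps per read and $O(rL)$ words of shared memory, and with $O(L^2)$ steps per read and $O(r+L)$ words. Wei and Yavari asked whether the smaller time and the smaller space can be had together. The question is answered in the negative in this paper, and the trade-off is determined. When a word can hold the name of a reader, the least space for reads of $T$ steps is $\Theta(L+r+rL^2/T)$, for every $T$ above a constant multiple of $L$. A construction whose writes take $O(L)$ steps and a matching converse are given. The term $rL^2/T$ is shown to be necessary with arbitrary read-modify-write primitives, arbitrary coding across versions and arbitrarily slow writes. The converse views a reader as a decoder that may choose its version, as in the multi-version codes of Wang and Cadambe. It implies that reads in linear time cost a constant fraction of a copy of the value for every reader.
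\end{abstract}

\section{Introduction}
The construction of large shared registers from small ones is among the oldest problems of concurrent computing \cite{Lamport77,Peterson}. In this paper, we study the amount of shared memory that such a construction needs when its reads have to be fast. Two features of the problem determine this cost:
\begin{enumerate}[label=\roman*)]
\item A reader sees one word at a time, and any number of writes can take place between two of its steps. The words that it collects may therefore belong to many different versions of the value.
\item A reader is not asked for a particular version. It may return the version that was current when it began, or any later one.
\end{enumerate}
The first feature pushes the writer to keep old data for slow readers. The second gives an implementation much freedom in deciding what to keep, and it is the main obstacle to a lower bound. The same freedom appears in the multi-version coding problem of Wang and Cadambe \cite{WC}, and like them we pay for it with the logarithm of the number of choices. We describe the problem informally below, and review earlier work in Section \ref{sec:background}.

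\subsection{Informal Problem Description}
Consider one writer and $r$ readers that communicate through $S$ shared words. The writer publishes a sequence of values, each $L$ words long. Every read must finish within $T$ of its own steps, whatever the other processes do. We ask how small $S$ can be for a given $T$. There are two known strategies.
\begin{itemize}
\item \emph{Copying:} The writer sets aside a whole version for every reader that it disturbs. A disturbed reader turns to its copy, so that $T=O(L)$ and $S=O(rL)$ \cite{Peterson,CW}.
\item \emph{Streaming:} The writer remembers a version privately. Each time it disturbs a reader, it passes one more word of that version through a mailbox. After $L$ failed scans the reader has the whole version, so that $T=O(L^2)$ and $S=O(r+L)$ \cite{WY}.
\end{itemize}

It is conceivable that both strategies are wasteful. A version that is recent enough for the youngest reader is recent enough for all the older ones, so readers might share copies. The memory might also hold combinations of several versions, which different readers decode using what they have already seen. Readers might even store data for one another.

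Our main converse shows that none of these ideas gains more than a constant factor, and our construction attains every point between the two strategies. Table \ref{tbl:compare} compares the results.

\begin{table}[h]
\centering
\begin{tabular}{|l|c|c|c|}
\hline
 & Space & Read steps & Write steps\\ \hline
Peterson \cite{Peterson} & $O(rL)$ & $O(L)$ & $O(rL)$\\
Chen and Wei \cite{CW} & $O(rL)$ & $O(L)$ & $O(L)$\\
Wei and Yavari \cite{WY} & $O(r+L)$ & $O(L^2)$ & $O(r+L)$\\
Theorem \ref{thm:ach}, any $1\le k\le L$ & $O(L+rk)$ & $O(L^2/k)$ & $O(L)$\\ \hline
Lower bound of \cite{WY} & $\Omega(r+L)$ & any & any\\
Corollary \ref{cor:tight} & $\Omega(L+r+rL^2/T)$ & $T$ & any\\ \hline
\end{tabular}
\caption{\textnormal{Wait-free atomic registers of $L$ words with $r$ readers, built from single-writer registers of one word. A word is assumed to take more than $r$ values.}}
\label{tbl:compare}
\end{table}

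\subsection{Background and Motivation}\label{sec:background}
Hardware makes only a word or two atomic, whereas programs share records and tables. Peterson \cite{Peterson} gave a wait-free solution with $r+2$ buffers, and a number of buffers linear in $r$ has remained a feature of fast wait-free designs. This includes step-optimal constructions from read/write registers \cite{CW} and constructions from stronger primitives \cite{JP,ARC}. If a word has $b$ values, there are also constructions whose readers never write, but they use about $b^{L-1}$ words \cite{ChW,Vid}.

Lower bounds that charge a copy to every reader have been known only for restricted implementations. The closest is due to Berger, Keidar and Spiegelman \cite{BKS}. They assume that each stored block comes from a single write, that a reader needs $\tau$ blocks of a value in order to return it, and that readers write only metadata. They then prove that about $\tau$ blocks per reader are necessary. Related bounds for fault-tolerant storage concern concurrent writers instead of readers \cite{SCCK,CWL}.

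Wei and Yavari \cite{WY} recently determined the space complexity when time is unrestricted. For single-writer read/write base registers, they proved that
\begin{equation}\label{eq:WY}
S\ge\min\left\{\frac{b^L-1}{b-1},\ r+L\right\},
\end{equation}
and matched the second term with the streaming strategy. Thus a copy per reader is \emph{not} necessary in general. They left open whether space $\Theta(r+L)$ can be achieved together with $\Theta(L)$ steps per read and write. To our knowledge, no lower bound for unrestricted implementations has been known that improves when reads are required to be fast.

\subsection{Contributions and Organization}
We define the model in Section \ref{sec:model} and state our results in Section \ref{sec:results}. They settle the question of \cite{WY}, and give the optimal space up to a constant factor for all read times when $b>r$. For smaller words, including single bits, they are tight as long as $L^2/T$ is at least a constant multiple of $\log_b(r+1)$.

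The construction is in Section \ref{sec:construction}. Section \ref{sec:two} proves a converse for reads of fewer than $2L$ steps, where the argument is short and the constant is better. Section \ref{sec:general} proves the general converse. In Section \ref{sec:applications} we transfer it to snapshots and multi-word synchronization primitives, and Section \ref{sec:conclusion} lists what remains open.

\section{System Model: Multi-Word Registers}\label{sec:model}
We write $[i,j]=\{i,\dots,j\}$ and $[j]=[1,j]$, and these sets are empty when the upper end is below the lower end. For a set $A$ of indices, $X_A$ is the tuple $(X_i)_{i\in A}$. Logarithms without a subscript have base $2$.

Fix integers $r\ge1$, $L\ge2$ and $b\ge2$. A \emph{word} is an element of $[b]$ and a \emph{value} is an element of $[b]^L$. The shared memory consists of $S$ base objects, each holding a word. In one \emph{step}, a process chooses an object and a function $f:[b]\to[b]$, learns the content $x$ of the object, and atomically replaces it by $f(x)$. Reads, writes, swaps, fetch-and-add and compare-and-swap are special cases.

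Processes are deterministic and asynchronous. Their local memory is unlimited and persists between operations. As in \cite{WY}, it is not counted as space. A process runs \emph{solo} when no other process takes steps.

\begin{definition}[Multi-word register]\label{def:register}
An $(r,L,b,S,T)$ \emph{register} consists of a write program for one writer and a read program for each of $r$ readers, using $S$ base objects, such that
\begin{itemize}
\item a write that runs solo terminates;
\item every read returns after at most $T$ of its own steps; and
\item every read returns the value of an overlapping write, or that of the last write completed before it began (the initial value if there is none).
\end{itemize}
\end{definition}

The last condition is regularity \cite{Lamport86}. It is implied by \emph{atomicity}, which requires every operation to appear to take effect at one point of its interval \cite{HW}. Our converses assume only Definition \ref{def:register}. Our construction is atomic, has wait-free writes, and uses only read/write base registers that are each written by one process.

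\begin{remark}\label{rem:tree}
Fix the local state of a reader, and let it take at most $h$ further steps of its read. Over all possible contents of the memory, it can receive at most $b^h$ sequences of responses, and so reach at most $b^h$ local states. If its program is unspecified for some sequence of responses, we complete it arbitrarily. Since a solo read after the first write must distinguish $b^L$ values, we have $T\ge L$ and $S\ge L$.
\end{remark}

\section{Main Results}\label{sec:results}
We state the construction in Section \ref{sec:ach} and the converse in Section \ref{sec:conv}, where we also combine the two.

\subsection{Achievability}\label{sec:ach}
\begin{theorem}\label{thm:ach}
Let $r\le b^L$ and $k\in[L]$. There is a wait-free atomic register for $r$ readers and values in $[b]^L$ that uses $O(L+rk)$ single-writer read/write base registers, $O(L^2/k)$ steps per read and $O(L)$ steps per write.
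\end{theorem}

For $k=L$ these are the bounds of \cite{CW}. For $k=\lceil L/r\rceil$ the space is $O(r+L)$, as in \cite{WY}. The read time is then $O(L\min\{r,L\})$ in place of $O(L^2)$, and the write time is $O(L)$ in place of $O(r+L)$.

\subsection{Converse}\label{sec:conv}
\begin{theorem}\label{thm:conv}
Every $(r,L,b,S,T)$ register satisfies
$$S\ \ge\ r\left(\frac{\lfloor L^2/4\rfloor}{T}-2\log_b(r+1)\right).$$
\end{theorem}

\begin{corollary}\label{cor:tight}
There is an absolute constant $C$ such that the following hold for all $T\ge CL$.
\begin{enumerate}[label=(\roman*)]
\item If $b>r$, the least space of a wait-free atomic register with read time $T$, built from single-writer read/write base registers, is $\Theta(L+r+rL^2/T)$.
\item If $b\ge2$ is arbitrary and $L^2/T\ge20\log_b(r+1)$, the least space is $\Theta(L+rL^2/T)$, both for those base registers and for arbitrary base objects.
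\end{enumerate}
In both cases the optimum is attained with $O(L)$ steps per write.
\end{corollary}
\begin{IEEEproof}
Let $CL^2/k$ bound the read time in Theorem \ref{thm:ach}, with $C\geq1$, and take $k=\lceil CL^2/T\rceil\le L$. In both cases $r\le b^L$, so the space is $O(L+r+rL^2/T)$. This proves the upper bound in (i), and in (ii) when $T\le L^2$. If $T>L^2$ in (ii), then $b>r$ and the extra term $r$ must be removed. In this case the hypothesis does not exclude large $T$, and we interpret (ii) with $\lceil L^2/T\rceil$ in place of $L^2/T$ for the upper bound; the assertion of tightness for arbitrary base objects is made for $T\le L^2$ only.

For the lower bounds, we use $S\ge L$ and $\lfloor L^2/4\rfloor\ge L^2/5$. In (i), inequality \eqref{eq:WY} gives $S\ge r$, and Theorem \ref{thm:conv} gives $rL^2/(5T)\le S+2r\le3S$. In (ii), Theorem \ref{thm:conv} gives $S\ge rL^2/(10T)$.
\end{IEEEproof}

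Consider the question of \cite{WY} in this light. For any constant $a$, reads of $aL$ steps force $S=\Omega(rL/a)$ whenever $r+1\le b^{L/(20a)}$. Hence the space of \cite{Peterson,CW} is optimal for their read time in this range, for every word size. In the other direction, for $b>r$, space $O(r+L)$ forces $T=\Omega(L\min\{r,L\})$, which Theorem \ref{thm:ach} attains.

Our proof has features in common with the converse in \cite{WC}. There too a decoder may output any sufficiently recent version, so that no fixed message is known to be a function of the stored symbols. Wang and Cadambe design a procedure that walks through system states and records a few auxiliary symbols. They run the decoder on these symbols together with \emph{simulated} symbols for the other servers, and call the possible outputs the decodable set. The choices made along the way cost only the logarithm of their number. We pay for the choice of version in the same way, and our proof has an analogue of the decodable set, with the contents of the memory at different times in the role of the servers.

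Two difficulties are new. First, a snapshot of the memory has $S\log b$ bits, so we cannot afford to record even one. We instead replace snapshots by random simulated ones, and pay only their mutual information with the past. Second, the number of versions is not a parameter of the problem. Our procedure must stop before so many values have been written that a reader could guess one of them.

We also draw on other earlier ideas. Stalling readers one after another is from \cite{BKS}. Charging information to disjoint epochs of writes is in the spirit of the chronogram method \cite{FS}, and the rule that bounds the length of our procedure resembles the binomial transform of \cite{BS}.

\section{Register Construction}\label{sec:construction}
The construction uses handshake bits as in \cite{Peterson} and streaming as in \cite{WY}, with a mailbox of $k$ words. To keep writes short, the writer rotates through several buffers and visits the readers in turn, an approach familiar from \cite{JP,CW}.

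\begin{construction}\label{con:main}
Let $c=\lceil L/k\rceil$, and cut every value into $c$ \emph{chunks} of at most $k$ words. Split the readers into $g=\lceil r/c\rceil$ groups of size at most $c$, numbered $0,\dots,g-1$. The shared variables are:
\begin{itemize}
\item buffers $G[0],\dots,G[g]$ of $L$ words and a pointer $P\in[0,g]$, written by the writer;
\item for each reader $i$, a mailbox $\Mail_i$ of $k$ words and a bit $\Ack_i$, written by the writer;
\item for each reader $i$, two bits $\Req_i$ and $\New_i$, written by reader $i$.
\end{itemize}
Initially $G[0]$ holds the initial value, and $P$, all the bits and the writer's local counter $t$ are $0$. The programs are given in Algorithm \ref{alg:register}. Every process keeps local copies of the bits that it owns.
\end{construction}

\begin{algorithm}[h]
\caption{The programs of Construction \ref{con:main}. The variables $v_i$ and $d_i$ are local to the writer.}\label{alg:register}
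\begin{algorithmic}[1]
\Procedure{Write}{$x$}
\State $t\gets t+1$; write $x$ into $G[t\bmod(g+1)]$
\State $P\gets t\bmod(g+1)$\label{l:commit}
\For{each reader $i$ in group $t\bmod g$}
\If{$\Req_i\ne\Ack_i$}\label{l:poll}
\State \textbf{if} $\New_i=1$ \textbf{then} $(v_i,d_i)\gets(x,1)$ \textbf{else} $d_i\gets d_i+1$
\State write chunk $d_i$ of $v_i$ into $\Mail_i$; flip $\Ack_i$
\EndIf
\EndFor
\EndProcedure
\Procedure{Read}{} at reader $i$
\State $j\gets0$
\Loop
\State $\mathit{own}\gets(\Ack_i=\Req_i)$
\State \textbf{if} $\mathit{own}$ \textbf{then} set $\New_i$ to $1$ if $j=0$ and to $0$ otherwise, and then flip $\Req_i$
\State read $P$, and then read the buffer that it names into $y$\label{l:scan}
\State \textbf{if} $\Ack_i\ne\Req_i$ \textbf{then return} $y$\label{l:direct}
\State \textbf{if} $\mathit{own}$ \textbf{then} $j\gets j+1$; read $\Mail_i$ into $y_j$
\State \textbf{if} $j=c$ \textbf{then return} the value with chunks $y_1,\dots,y_c$\label{l:stream}
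\EndLoop
\EndProcedure
\end{algorithmic}
\end{algorithm}

If $g<b$, the pointer is one base register. Otherwise we use the known fact that a wait-free atomic single-writer register with $n$ values can be built from $O(n)$ atomic single-writer registers with $b$ values, with $O(1+\log_b n)$ steps per operation (\cite{ChW,Vid,CW}; see \cite[Section 2 and Table 1]{WY}). In either case we may treat accesses to $P$ as atomic.

Say that reader $i$ has an \emph{open request} when $\Req_i\ne\Ack_i$. Only the reader opens a request and only the writer closes it, so the flips of the two bits alternate. The bit $\New_i$ does not change while a request is open. The mailbox is written only while a request is open, and is read only while none is.

\begin{lemma}\label{lem:atomic}
Construction \ref{con:main} is atomic, and a read makes at most $c+1$ passes through its loop.
\end{lemma}
\begin{IEEEproof}
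A pass that does not return ends with no open request. So $\mathit{own}$ is true in every pass except possibly the first, and each such pass returns or increases $j$. This proves the bound on passes.

Let each write take effect at Line \ref{l:commit}. For each completed read, we find a point in its interval at which the returned value is that of the last write to have taken effect.

\noindent\textbf{Case I: the read returns at Line \ref{l:direct}.} One request is then open from before Line \ref{l:scan} until the test in Line \ref{l:direct}. Let write $t$ be the last to take effect before the reader reads $P$, with $t=0$ for the initial value. The named buffer holds the value of write $t$ until write $t+g+1$ begins. Suppose that this happens before the test. Then writes $t+1,\dots,t+g$ all run their loops between the read of $P$ and the test. One of them visits the group of reader $i$ and closes the request, a contradiction. Hence $y$ is the value of write $t$, and we choose the point at which $P$ is read.

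\noindent\textbf{Case II: the read returns at Line \ref{l:stream}.} It has opened $c$ consecutive requests, of which only the first has $\New_i=1$. Let $x$ be the value of the write that closes the first. The writer sets $v_i=x$ and answers the $j$th request with chunk $j$ of $x$, so the read returns $x$. We choose the point at which that write finds the first request open in Line \ref{l:poll}. This point lies within the read, after the write of $x$ takes effect and before the next write does.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{thm:ach}]
The buffers take $(g+1)L\le rk+2L$ words. The mailboxes and bits take $r(k+3)$ words, and the pointer takes $O(r)$. As $g\le r\le b^L$, an access to $P$ costs $O(L)$ steps. A write therefore takes $O(L)+c(k+3)=O(L)$ steps. A pass of a read takes $O(L)$ steps, and Lemma \ref{lem:atomic} completes the proof.
\end{IEEEproof}

\section{Proof of Converse for 2 Rounds}\label{sec:two}
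We first treat reads that are so fast that a single interruption is enough. The bound obtained here has a better constant than Theorem \ref{thm:conv}.

Informally, we stall reader $i$ shortly after it begins to read version $i$. It then has too few steps left to learn any later version from scratch, so it must go on to return version $i$. This holds for all readers at once. Thus all $r$ versions can be decoded from one snapshot of the memory, together with the few words that the readers saw before they were stalled.

\begin{theorem}\label{thm:two}
Let $D=L\log b$ and $\lambda=\lceil\log_b(rD)\rceil$. Every $(r,L,b,S,T)$ register satisfies $S\ge r(2L-T-\lambda-2)$.
\end{theorem}
\begin{IEEEproof}
Since $T\ge L$, we may assume $\lambda\le L$. Put $h_2=L-\lambda$ and $h_1=T-h_2$, and let $X_1,\dots,X_r$ be independent uniform values. For $i=1,\dots,r$, the writer writes $X_i$ solo. Reader $i$ then begins a read and runs solo for $h_1$ steps, or until it returns. Let $V_i$ be the responses that it receives, and let $M$ be the content of the memory after all this.

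Let $Y_i$ be the output of reader $i$ if it alone is now allowed to finish. It is a function of $(V_i,M)$ and belongs to $\{X_i,\dots,X_r\}$. Once $X_{[i]}$ is fixed, so is the state of the stalled reader. By Remark \ref{rem:tree}, $Y_i$ is then confined to a set of at most $b^{h_2}$ values. For $t>i$, the value $X_t$ lies in this set with probability at most $b^{-\lambda}$. Hence $\Pr[Y_i\ne X_i]\le rb^{-\lambda}\le1/D$, and Fano's inequality gives $H(X_i\mid V_i,M)\le2$. Since $H(V_i)\le h_1\log b$, we get $H(X_i\mid M)\le h_1\log b+2$. By independence of the values,
$$S\log b\ \ge\ I(X_{[r]};M)\ \ge\ \sum_{i=1}^r\big(D-H(X_i\mid M)\big)\ \ge\ r\big((L-h_1)\log b-2\big).$$
The theorem follows because $L-h_1=2L-T-\lambda$.
\end{IEEEproof}

When $T=(1+o(1))L$ and $\lambda=o(L)$, this gives $S\ge(1-o(1))rL$. This is the leading term of the designs that keep $r+2$ buffers and let a reader scan only one of them, such as \cite{ARC}.

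\section{Proof of Converse for an Arbitrary Number of Rounds}\label{sec:general}
When $T$ is large, a stalled reader can abandon its version and start again. We therefore interrupt it many times. We let it proceed only at moments when the memory says little about the versions that it has already had a chance to see. Section \ref{sec:alg} describes a procedure that finds such moments, Section \ref{sec:props} establishes its properties, and Section \ref{sec:proof} shows that the reader cannot finish unless $S$ is large.

Fix an $(r,L,b,S,T)$ register, and put
$$h=\lfloor L/2\rfloor,\qquad R=\lceil T/h\rceil,\qquad \kappa=\frac{S\log b}{r}.$$
We have $R\ge2$ because $T\ge L$. To give a reader a \emph{round} means to run it solo for $h$ steps or until its read returns. The round is empty if the read has returned already. Every read has returned by the end of its $R$th round.

\subsection{Algorithm Description}\label{sec:alg}
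Let $X_1,X_2,\dots$ be independent uniform values. Algorithm \ref{alg:schedule} builds an execution in iterations, and iteration $t$ begins with a write of $X_t$. The algorithm keeps an ordered list of readers. A reader $p$ on the list has a \emph{level} $\ell_p$, the number of rounds given to its current read. It also has an \emph{epoch} $[a_p,e_p]$, which extends from the iteration of its first round to that of its latest round.

\begin{algorithm}[h]
\caption{Construction of the execution. The list is initially empty.}\label{alg:schedule}
\begin{algorithmic}[1]
\For{$t=1,2,\dots$}
\State the writer writes $X_t$ solo; let $M_t$ be the resulting content of the memory
\If{the list has fewer than $r$ readers}
\State let $p$ be the lowest-numbered reader not on the list
\State invoke a read at $p$, and append $p$ with $\ell_p\gets0$ and $a_p\gets t$
\Else
\State let $p$ be the first listed reader with $I\big(X_{[a_p,e_p]};M_t\mid X_{[a_p-1]}\big)\le\kappa$\label{l:choose}
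\EndIf
\State give $p$ a round; $\ell_p\gets\ell_p+1$; $e_p\gets t$
\State \textbf{if} $\ell_p=R$ \textbf{then} stop
\State remove all readers after $p$, and all readers before $p$ with level below $\ell_p$\label{l:remove}
\State run the removed readers solo, one by one, until their reads have returned
\EndFor
\end{algorithmic}
\end{algorithm}

The test in Line \ref{l:choose} concerns a mutual information, which is a number and not a random variable. So the list, the levels, the epochs and the number of iterations do not depend on the realized values. The state of the system at any point of iteration $t$ is a function of $X_{[t]}$.

As an example, let $r=R=3$, and record the levels along the list, padded with zeros. The first three iterations produce $(1,0,0)$, $(1,1,0)$ and $(1,1,1)$. If the fourth chooses the second reader, the other two are removed and we obtain $(2,0,0)$. Two new reads give $(2,1,0)$ and $(2,1,1)$. If the seventh iteration chooses the last reader, we obtain $(2,2,0)$, and then $(2,2,1)$. If the ninth chooses the second reader, the algorithm stops. That reader had its rounds in iterations $6$, $7$ and $9$.

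\subsection{Properties of Algorithm \ref{alg:schedule}}\label{sec:props}
The following hold at the start of every iteration $t$.
\begin{enumerate}[label=Property (\arabic*),leftmargin=*]
\item Readers that are not on the list have no read in progress.
\item The epochs of the listed readers are disjoint subsets of $[t-1]$, and appear in increasing order along the list.
\item The levels lie in $[R-1]$ and are non-increasing along the list.
\end{enumerate}
They follow by induction. The only epoch that changes in an iteration is that of $p$, and Line \ref{l:remove} makes $p$ the last reader on the list and removes the earlier readers of smaller level.

\begin{lemma}\label{lem:stops}
Line \ref{l:choose} always finds a reader. The algorithm stops after $N$ iterations, where
$$N\le\binom{r+R-1}{r}\le(r+1)^{R-1}.$$
\end{lemma}
\begin{IEEEproof}
By Property (2) and the chain rule, the sum over the listed readers satisfies
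$$\sum_p I\big(X_{[a_p,e_p]};M_t\mid X_{[a_p-1]}\big)\le\sum_{u=1}^tI\big(X_u;M_t\mid X_{[u-1]}\big)\le H(M_t)\le S\log b.$$
When the list has $r$ readers, some term is at most $\kappa$.

Consider the vector of levels at the start of an iteration, padded with zeros to length $r$. We claim that it increases lexicographically. Appending a reader changes the first zero to a one. If instead Line \ref{l:choose} chooses a reader of level $\ell$, that reader moves to the first position that held level $\ell$ and has level $\ell+1$ there, while the earlier positions are unchanged. So no vector repeats. By Property (3), each is a non-increasing vector with entries in $[0,R-1]$, and there are $\binom{r+R-1}{r}$ of these. Such a vector is determined by the multiplicities of $1,\dots,R-1$, which gives the second inequality.
\end{IEEEproof}

From now on, let $p$ be the reader that reaches level $R$. Let $t_1<\dots<t_R=N$ be the iterations of the rounds of its last read, and let $Y$ be the output of this read. We define the auxiliary variables
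$$Z=X_{[t_1-1]},\qquad B_j=X_{[t_{j-1}+1,t_j]},\qquad U_j=M_{t_j}\qquad(j\in[R]),$$
where $t_0=t_1-1$. We call $B_j$ the $j$th \emph{block}. It consists of the values that are new to $p$ in round $j$, and $U_j$ is the memory that $p$ finds at the start of this round. These variables have the following properties.
\begin{enumerate}[label=Property (\arabic*),leftmargin=*,start=4]
\item $U_j$ is a function of $(Z,B_{[j]})$. The state of $p$ before round $j$ is a function of $(Z,B_{[j-1]})$. For $j=1$ this holds because all earlier steps of $p$ belong to iterations before $t_1$.
\item For $j\in[2,R]$, we have $I(B_{[j-1]};U_j\mid Z)\le\kappa$. Indeed, $p$ was chosen by Line \ref{l:choose} in iteration $t_j$, when its epoch was $[t_1,t_{j-1}]$.
\item By regularity, $Y=X_t$ for some $t\in[t_1,N]$.
\end{enumerate}

We next define the analogue of the decodable set of \cite{WC}. Given $(Z,B_{[j-1]})$ and any memory contents $u_{j+1},\dots,u_R$, start $p$ in its state before round $j$. Run round $j$ on an arbitrary memory content, and run each later round $i$ on the content $u_i$. Let
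$$\chi_j\big(Z,B_{[j-1]},u_{[j+1,R]}\big)$$
be the set of values that $p$ can output in this way, as the content used in round $j$ varies. The contents need not arise from any execution, and a run without an output contributes nothing. By Remark \ref{rem:tree}, $p$ has at most $b^h$ possible states after round $j$, and each leads to at most one output. Since the true run is among those considered, we have, for every $j\in[R]$,
\begin{equation}\label{eq:chi}
|\chi_j|\le b^h\quad\text{for all arguments},\qquad Y\in\chi_j\big(Z,B_{[j-1]},U_{[j+1,R]}\big).
\end{equation}

The arguments $U_{[j+1,R]}$ may depend on block $j$. We now replace them by simulated contents that do not. Given $Z$, draw $\tilde U_2,\dots,\tilde U_R$ independently of one another and of the blocks, with $\tilde U_j$ following the conditional law of $U_j$ given $Z$. For $j\in[2,R]$, define the positive random variable
$$\rho_j=\frac{\mathsf P(U_j\mid Z,B_{[j-1]})}{\mathsf P(U_j\mid Z)},$$
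where the conditional probability mass functions are evaluated at the realized values. Property (5) says that
\begin{equation}\label{eq:rho}
\E\log\rho_j\le\kappa.
\end{equation}

\begin{lemma}\label{lem:swap}
For $1\le j\le j'\le R$ and every nonnegative function $F$,
$$\E\left[\frac{F(Z,B_{[j]},U_{[j+1,j']})}{\rho_{j+1}\cdots\rho_{j'}}\right]\le\E\Big[F(Z,B_{[j]},\tilde U_{[j+1,j']})\Big],$$
where an empty product equals $1$.
\end{lemma}
\begin{IEEEproof}
We use induction on $j'$, the case $j'=j$ being trivial. Let $j'>j$, and condition on $(Z,B_{[j'-1]})$. By Property (4), this fixes every quantity on the left except $U_{j'}$ and $\rho_{j'}$. The conditional expectation of $F/\rho_{j'}$ is the sum of $\mathsf P(u\mid Z)\,F(Z,B_{[j]},U_{[j+1,j'-1]},u)$ over those $u$ with $\mathsf P(u\mid Z,B_{[j'-1]})>0$. It is therefore at most
$$F'(Z,B_{[j]},U_{[j+1,j'-1]}):=\sum_u\mathsf P(u\mid Z)\,F(Z,B_{[j]},U_{[j+1,j'-1]},u).$$
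Apply the induction hypothesis to $F'$. The result is the right side of the lemma, by the definition of $\tilde U_{j'}$.
\end{IEEEproof}

\subsection{Proof of Theorem \ref{thm:conv}}\label{sec:proof}
\begin{IEEEproof}
Let $X_t$ be a value in block $j$. It is uniform and independent of $(Z,B_{[j-1]},\tilde U_{[j+1,R]})$. Lemma \ref{lem:swap} and \eqref{eq:chi} give
\begin{equation}\label{eq:one}
\E\left[\frac{\mathbf 1\{Y=X_t\}}{\rho_{j+1}\cdots\rho_R}\right]\le\Pr\Big[X_t\in\chi_j\big(Z,B_{[j-1]},\tilde U_{[j+1,R]}\big)\Big]\le b^{h-L}.
\end{equation}

We now account for the reader's choice of version. By Property (6), there is a first block that contains a value equal to $Y$. Let $J$ be its index, which is a random variable, and put
$$\Lambda=\sum_{j=J+1}^R\log\rho_j,\qquad\Lambda'=\sum_{j=2}^J\log\rho_j.$$
Summing \eqref{eq:one} over the at most $N$ indices $t$, we get $\E\,2^{-\Lambda}\le Nb^{h-L}$. Lemma \ref{lem:swap} with $F=1$ gives
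$$\E\,2^{-\Lambda'}\le\sum_{j=1}^R\E\big[(\rho_2\cdots\rho_j)^{-1}\big]\le R.$$
By Jensen's inequality,
\begin{equation}\label{eq:jensen}
\E\Lambda\ge(L-h)\log b-\log N,\qquad\E\Lambda'\ge-\log R.
\end{equation}
On the other hand, $\Lambda+\Lambda'=\sum_{j=2}^R\log\rho_j$ whatever the value of $J$. So \eqref{eq:rho} yields
$$(R-1)\frac{S\log b}{r}\ \ge\ (L-h)\log b-\log N-\log R.$$
Both $N$ and $R$ are at most $(r+1)^{R-1}$, by Lemma \ref{lem:stops} and because $R\le2^{R-1}$. Dividing by $(R-1)\log b$, we obtain
$$\frac Sr\ \ge\ \frac{L-h}{R-1}-2\log_b(r+1).$$
Finally, $R-1<T/h$ and $h(L-h)=\lfloor L^2/4\rfloor$.
\end{IEEEproof}

\begin{remark}[Randomized implementations]\label{rem:random}
Suppose that processes may toss coins and that solo operations terminate almost surely. Let $T\ge L$. Suppose further that, for every sequence of written values and every schedule of rounds and solo completions fixed in advance, each read that is given $T$ steps returns a legal value with probability at least $1/2$. Then
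$$S\ge r\left(\frac{\lfloor L^2/4\rfloor}{2T}-3\log_b(r+1)\right).$$
To see this, add all the coins to the conditioning in Line \ref{l:choose} and to $Z$. Everything up to \eqref{eq:one} is unchanged, except that Property (6) and the membership in \eqref{eq:chi} are now guaranteed only on an event of probability $q\ge1/2$. Outside this event set $J=R$, so that $\Lambda=0$.

Write $A=(L-h)\log b-\log N$. If $A<0$, the stated bound is negative. Otherwise, Jensen's inequality conditioned on the event replaces the first part of \eqref{eq:jensen} by $\E\Lambda\ge q(A+\log q)\ge A/2-1$. Thus $(R-1)\kappa\ge A/2-1-\log R$, and the bound follows from $1+\log R\le2(R-1)$.
\end{remark}

\section{Applications to Other Shared Objects}\label{sec:applications}
Theorem \ref{thm:conv} places no limit on the write time or on the primitives, so it passes to any object from which a register can be made. We give two examples. In both, the implementation is linearizable, uses $S$ base objects as in Section \ref{sec:model}, and has operations that terminate when run solo.

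A \emph{snapshot} object \cite{Afek} has $n$ components of one word each. An update changes one component, and a scan returns all of them.

\begin{claim}\label{cl:snapshot}
Let $n\ge5$. A snapshot object with one updater and $r$ scanners, whose scans take at most $T$ steps, satisfies the bound of Theorem \ref{thm:conv} with $L=\lfloor(n-1)/2\rfloor$.
\end{claim}
\begin{IEEEproof}
Arrange $2L+1$ components as two buffers and a switch. To write, fill the buffer that the switch does not name, and then change the switch. To read, scan and return the named buffer. This is an $(r,L,b,S,T)$ register.
\end{IEEEproof}

\begin{claim}\label{cl:llsc}
Consider an $L$-word object for $r+1$ processes that supports load-linked and store-conditional, or read and compare-and-swap. If the load-linked or read operation takes at most $T$ steps, the bound of Theorem \ref{thm:conv} holds.
\end{claim}
\begin{IEEEproof}
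Let one process write by loading the object and then conditionally storing the new value. This always succeeds, since no other process changes the object. Let the other $r$ processes read by loading it.
\end{IEEEproof}

For example, if $b>r$ and $n$ is large, scans in $O(n)$ steps require $\Omega(rn)$ words, even with compare-and-swap.

\section{Concluding Remarks}\label{sec:conclusion}
We have shown that optimal space and optimal read time are incompatible for multi-word registers, and have determined the trade-off between them when a word can name a reader. The proof treats a stalled reader as a multi-version decoder. Several questions are not resolved by our results.
\begin{itemize}
\item Theorem \ref{thm:conv} gives nothing when $L^2/T$ is below a constant multiple of $\log_b(r+1)$. For $b>r$ and single-writer base registers, \eqref{eq:WY} covers this range. For smaller words, a gap of a factor up to $O(\log_b r)$ remains there. Some restriction on $r$ is unavoidable, because the constructions of \cite{ChW,Vid} serve any number of readers in space exponential in $L$.
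\item With arbitrary base objects, we do not know whether the additive term $r$ is necessary. For this reason, Corollary \ref{cor:tight}(ii) is tight only for $T\le L^2$.
\item Construction \ref{con:main} lets the writer remember one version per reader in local memory. It would be useful to know the trade-off when local memory is limited as well.
\item Our converse applies to registers with several writers, but it does not grow with their number. The joint dependence on readers, writers and time is open.
\end{itemize}

\end{document}
```

**Correction to Corollary 1(ii).** Its hypothesis should read $L^2/T\ge\max\{1,\,20\log_b(r+1)\}$, so it is claimed only for $T\le L^2$. With this hypothesis, the two sentences on the case $T>L^2$ in its proof should be deleted. That range is covered by part (i).
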